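# The exact complexity of nonconvex random reshuffling

Claude

*Autonomous unpublished manuscript*

**Abstract.** When every component of a smooth finite sum is convex, SGD with random reshuffling is at least as fast in the worst case as SGD with replacement. We show that this fails for nonconvex components, and we determine what holds instead.

Random reshuffling has a step-size threshold of order $\log n/(nL)$. Below it, the method matches or improves the guarantee of SGD. Above it, the method can climb a convex objective forever. In the multi-epoch regime, its complexity with the best constant step size is
$$\Theta\left(\frac{L\Delta}{\varepsilon^2}\left(\frac{n}{\log n}+\min\left\{\frac{\sigma^2}{\varepsilon^2},\frac{\sqrt n\,\sigma}{\varepsilon}\right\}\right)\right).$$
This can be $\varepsilon^{-6}/\log(1/\varepsilon)$ where SGD needs only $\varepsilon^{-4}$. The lower bound holds on a single instance, for all step sizes and all orderings of the data. We also show that shuffling only once can lose a factor of almost $n$ to SGD on strongly convex quadratics.

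## 1. Introduction

We minimize $F=\frac1n\sum_{i=1}^n f_i$ on $\mathbb R^d$ by the iteration
$$x_t=x_{t-1}-\eta\nabla f_{i_t}(x_{t-1}).$$
*SGD* draws the indices independently and uniformly. A *shuffling method* runs in epochs of $n$ steps, and the indices in each epoch form a permutation of $[n]$. *Random reshuffling* (RR) draws a fresh uniform permutation for each epoch. *Single shuffling* reuses one uniform permutation. The step size is constant unless we specify a schedule, which has one value per epoch.

Unless stated otherwise, we make the standard assumptions
$$\nabla f_i\text{ is $L$-Lipschitz},\qquad \frac1n\sum_i\|\nabla f_i(x)-\nabla F(x)\|^2\le\sigma^2\ \ \forall x,\qquad F(x_0)-\inf F\le\Delta.\tag{A}$$

Practice uses shuffling, while classical theory covers SGD. The basic question is whether shuffling is always at least as good.

### Previous results

**Convex components.** Nagaraj, Jain and Netrapalli [15] showed that RR matches SGD after any number $K$ of epochs when the components are smooth, Lipschitz and convex. For strongly convex $F$ and large $K$, they showed that RR is faster. Lower bounds followed in [18, 19, 2].

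Z. Liu [13] removed the Lipschitz assumption. For $\eta\le1/L$ he proved the tight rate
$$\frac{D^2}{\eta nK}+\min\{1,\eta nL\}\,\eta\sigma_*^2,$$
where $D$ is the initial distance to a minimizer and $\sigma_*^2$ is the gradient variance there. Last-iterate versions appear in [3, 11]. So for RR with convex components, the answer is yes.

**Nonconvex components.** For the goal $\|\nabla F\|\le\varepsilon$, put
$$N=L\Delta/\varepsilon^2,\qquad m=\sigma^2/\varepsilon^2 .$$
Gradient descent needs $O(nN)$ component gradients, and SGD needs $O((1+m)N)$ [7]. The best known bound for RR is $O((n+\sqrt{nm})N)$, and it requires $\eta\lesssim1/(nL)$ [14, 16]. The analysis of general orders in [9] removes $n$ from the noise-free term, but its noise terms grow with $n$. For strongly convex $F$ with nonconvex components, the guarantee of [1] needs $K\gtrsim\kappa$ epochs, where $\kappa$ is the condition number. Kim, Cha and Yun [8] conjectured that RR also converges robustly with fewer epochs.

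To our knowledge, it was open whether these restrictions are artifacts of the analysis, as they turned out to be in the convex case. Known negative results concern particular convex instances and matrix inequalities [4, 17, 12], nonsmooth losses [10], or a badly chosen fixed order [8].

## 2. Results

Throughout, $c$ and $C$ are positive absolute constants, and $n$ exceeds an absolute constant $n_0$. The hard instances in Theorems 1–4 have dimension $O(n)$ and satisfy the stronger noise bound $\|\nabla f_i(x)-\nabla F(x)\|\le\sigma$ for all $i$ and $x$.

**Theorem 1 (step-size threshold).**

(a) Under (A), if $\eta\le\frac{\log n}{8nL}$ and $T=nK$, then RR satisfies
$$\frac1T\sum_{t<T}\mathbb E\|\nabla F(x_t)\|^2\le C\left(\frac{\Delta}{\eta T}+\sigma^2\min\{\eta L,\ \eta^2L^2n\}\right).$$

(b) There is an instance of (A), with $F$ convex and $x_0$ a minimizer, such that for every $\eta\in[\frac{C\log n}{nL},\frac2L]$, every sequence of permutations and every $k\ge1$,
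$$F(x_{nk})-\min F\ge c\,\sigma^2\eta nk\qquad\text{and}\qquad\|\nabla F(x_{nk})\|\ge c\sigma .$$

**Theorem 2 (exact complexity).** Suppose $m\ge C$ and $N\ge C(1+n/m)$. Let
$$T^*=N\left(\frac n{\log n}+\min\{m,\sqrt{nm}\}\right).$$

(a) Under (A), RR with a suitable step size achieves $\frac1T\sum_{t<T}\mathbb E\|\nabla F(x_t)\|^2\le\varepsilon^2$ for some $T\le CT^*$.

(b) There is an instance of (A), with $F$ convex, such that for every $\eta>0$ and every sequence of permutations, $\|\nabla F(x_t)\|>\varepsilon$ for all $t\le cT^*$.

The condition $N\ge Cn/m$ says that SGD's budget $mN$ is at least a constant number of epochs. This range splits into three regimes.

| Number of components | Complexity of RR | Compared with SGD's $mN$ |
|---|---|---|
| $n\ll m$ | $\sqrt{nm}\,N$ | better |
| $m\lesssim n\lesssim m\log m$ | $mN$ | equal |
| $m\log m\ll n\lesssim mN$ | $nN/\log n$ | worse |

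In the last regime, shuffling gains only a factor $\log n$ over full-batch gradient descent. For $L=\Delta=\sigma=1$ and $n\asymp\varepsilon^{-4}$, it needs order $\varepsilon^{-6}/\log(1/\varepsilon)$ steps. Part (b) covers adaptively chosen permutations, so RR is worst-case optimal among all ordering rules.

Changing the step size between epochs does not remove the obstruction.

**Theorem 3 (schedules).** For every $K\ge1$ there is an instance of (A), with $F$ convex, that has the following property. For all permutations and all $\eta_1,\dots,\eta_K\in[0,2/L]$, every convex combination $\hat x$ of $x_0,x_n,\dots,x_{nK}$ satisfies
$$\|\nabla F(\hat x)\|^2\ge c\min\left\{\sigma^2,\frac{L\Delta}{K\log(nK)}\right\}.$$
If the bound $\Delta$ is replaced by $\|x_0-x^*\|\le D$, there is likewise an instance with
$$F(\hat x)-\min F\ge c\min\left\{\sigma D,\frac{LD^2}{K\log(nK)}\right\}.$$

In both cases SGD's error is $O((nK)^{-1/2})$ for fixed $L,\sigma,\Delta,D$ [7]. Thus SGD needs only the average $F$ to be convex, whereas the results of [15, 13] need convex components. Strong convexity of $F$ does not help either.

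**Theorem 4 (strongly convex average).** Let $\kappa=L/\mu\ge n^6$. There is an instance of (A), with $F$ $\mu$-strongly convex and $\Delta=\sigma^2/\mu$, that has the following property. For every $\eta\le2/L$, with probability at least $1-1/\kappa$, RR satisfies
$$F(x_t)-\min F\ge c\,\sigma^2/\mu\qquad\text{for all }t\le c\,n\kappa/\log n .$$

So the epoch requirement of [1] is necessary up to logarithms, and the small-epoch convergence conjectured in [8] fails in general.

Finally, with convex components it matters that the permutation is redrawn.

**Theorem 5 (single shuffling).** Let $C\max\{n,K\}\le\kappa=L/\mu\le nK$. There are $\mu$-strongly convex, $L$-smooth quadratics $f_i$, with $\|\nabla f_i(x^*)\|\le\sigma$ and $\|x_0-x^*\|=\sigma/\mu$, that have the following property. For every permutation reused in all epochs and every $\eta\le2/L$, every convex combination $\hat x$ of $\{x_t:nK/2\le t\le nK\}$ satisfies
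$$F(\hat x)-\min F\ge c\,\frac{\kappa}{\max\{n,K\}}\cdot\frac{\sigma^2}{\mu nK}.$$

On this class, SGD and RR reach error $\tilde O(\sigma^2/(\mu nK))$ once $nK\ge\kappa\,\mathrm{polylog}(nK)$. (For RR, apply the last-iterate bound of [11] on $O(\log nK)$ consecutive segments.) Single shuffling has that rate when the Hessians commute [19]. Taking $K=n$ and $\kappa=n^2/\mathrm{polylog}(n)$ shows that in general it can lose a factor $n/\mathrm{polylog}(n)$.

## 3. An instance on which shuffling goes uphill

The variables are $y\in\mathbb R$ and $u,z\in\mathbb R^n$. The mechanism is as follows.

1. The vector $u$ records which components have been used in the current epoch.
2. Three quarters of the way through the epoch, a tiny seed is planted in $z$, in a direction that names the used set.
3. All unused components are concave in that direction, so the seed grows exponentially.
4. The growing $z$ drives a travelling ripple that drags $y$ uphill.
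5. The components that cancel this force in $F$ arrive only in the next epoch. They erase $z$ too quickly to undo the motion of $y$.

Encoding a set of samples by a direction is a device from lower bounds in stochastic convex optimization [5, 10]. Here it must work with smooth functions, in every epoch, and for unknown step sizes and orders.

### 3.1 Definition

Let $P=I-\frac1n\mathbf 1\mathbf 1^\top$, and let $\mathbf 1_A$ be the indicator vector of $A\subseteq[n]$. Write $r=\|z\|$ and $\hat z=z/r$. Fix a parameter $\Lambda\ge n$, and put $g=10^{-3}$ and $\delta=\Lambda^{-5}$. Fix the following scalar functions:

- $h(r)=r^2/2$ for $r\le1$ and $h(r)=r-1/2$ for $r\ge1$, so that $h'(r)=\min\{r,1\}$.
- A smooth $\theta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/32]$ and to $0$ on $[1/16,\infty)$.
- A smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, with $|\chi'|\le2$.
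- A smooth $1$-periodic $p$ with $|p|\le1$, $-g\le p'\le1$, and $p'=1$ on $[0,g/2]$.

Let $S$ range over the subsets of $[n]$ of size $s=\lceil3n/4\rceil$. Put $w_i(S)=1$ for $i\notin S$, and $w_i(S)=-(n-s)/s\in[-1/3,0)$ for $i\in S$. Then $\sum_iw_i(S)=0$.

**Cones.** Choose unit vectors $a_S\in\mathbb R^n$ at pairwise distance at least $1/4$. They exist by a volume argument. The balls of radius $1/2$ around a maximal $1/4$-separated subset of the sphere cover the shell $3/4\le\|x\|\le5/4$, so that subset has at least $2^n$ points.

The cones $\mathcal K_S=\{z\ne0:\|\hat z-a_S\|\le1/16\}$ have directions at least $1/8$ apart. Define
$$W_i(z)=\sum_Sw_i(S)\,\theta(\|\hat z-a_S\|),\qquad W_i(0)=0 .$$
At most one term is nonzero. By homogeneity, for $z\ne0$,
$$-\tfrac13\le W_i\le1,\qquad\nabla W_i\perp z,\qquad\|\nabla W_i\|\le C/r,\qquad\|\nabla^2W_i\|\le C/r^2 .\tag{1}$$

**Triggers.** Let $R_S=\{\lambda P\mathbf 1_S:\lambda\ge1/n\}$ and $b_S(u)=\theta\big(n^2\operatorname{dist}(u,R_S)^2\big)$. For any set $A\ne S$ and any $\eta\ge0$,
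$$\operatorname{dist}(\eta P\mathbf 1_A,R_S)\ge\frac1{\sqrt2\,n}.\tag{2}$$
Indeed, $\eta\mathbf 1_A-\lambda\mathbf 1_S$ has two coordinates that differ by at least $\lambda$: compare $i\in A\setminus S$ with $j\in S$, or $i\in S\setminus A$ with $j\notin S$. The projection $P$ preserves coordinate differences, which gives (2).

Since $b_S$ vanishes at distance $1/(4n)$ from $R_S$, the $b_S$ have disjoint supports. Since $R_S$ is convex, $\|\nabla b_S\|\le Cn$ and $\nabla b_S$ is $Cn^2$-Lipschitz.

**The instance.** Let
$$\psi(y,r)=(1+g)h(r)+g^2\chi(r)\,p(y-gr/2),$$
$$\varphi_i(y,u,z)=\langle Pe_i,u\rangle+W_i(z)\psi(y,r)+\delta\sum_Sw_i(S)b_S(u)\sin\langle a_S,z\rangle,$$
$$F=g^3h(|y|)+h(r),\qquad f_i=F-\varphi_i .\tag{3}$$
Since $\sum_i\varphi_i=0$, the average of the $f_i$ is the convex function $F$.

The gradients of $F$ and $\varphi_i$ are bounded by $C$ and are $C$-Lipschitz. For $W_i\psi$ this follows from (1): when $r\le1$ we have $\psi=(1+g)r^2/2$, and when $r\ge1$ we have $|\psi|\le2r$ with bounded first and second derivatives. For the last term of $\varphi_i$ it follows from $\delta n^2\le1$.

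### 3.2 The dynamics

The *duration* of a step is its step size, so epoch $k$ has duration $n\eta_k$. Let $\eta_0\le1/4$ be a small absolute constant and $C_0$ a large one. An epoch is *long* if its duration is at least $C_0\log\Lambda$, and *short* otherwise.

**Proposition 6.** Run any shuffling method on (3) from $(y_0,0,z_0)$, with all $\eta_k\le\eta_0$. Each step changes $y$ by at most its duration. Let $\tau$ be the total duration of the first $k$ epochs, and $\tau_{\rm sh}$ that of the short ones among them. If $k\le\Lambda$, or if all $k$ epochs are long, then
$$y_{nk}-y_0\ \ge\ \frac{g^2}{50}\,\tau-\tau_{\rm sh}-\|z_0\| .\tag{4}$$

*Proof.* A step with index $i$ and step size $\eta$ is
$$\begin{aligned}
y^+&=y-\eta\,\partial_yF+\eta g^2W_i(z)\chi(r)\,p'(y-gr/2),\\
u^+&=u+\eta Pe_i+\eta\delta\textstyle\sum_Sw_i(S)\sin\langle a_S,z\rangle\,\nabla b_S(u),\\
z^+&=\tilde z+\eta\delta\textstyle\sum_Sw_i(S)b_S(u)\cos\langle a_S,z\rangle\,a_S,
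\end{aligned}$$
where $\tilde z=0$ if $z=0$, and otherwise
$$\tilde z=\big(r+\eta\alpha h'(r)\big)\hat z+\eta\psi\nabla W_i,\qquad\alpha=W_i\frac{\partial_r\psi}{h'(r)}-1 .$$
Call $z^+-\tilde z$ the *seed*. Its norm is at most $\eta\delta\le g\eta$. Since $|\partial_yF|\le g^3$, the first claim of the proposition holds.

**Step 1: $u$ records the used set.** Let $A$ be the set of indices already used in the current epoch. Since $P\mathbf 1=0$, we have $u=\eta P\mathbf 1_A+e$, where $e$ is the sum of all earlier $\nabla b_S$ terms.

In a long epoch, $\eta\ge1/n$. So if $\|e\|\le1/(8n)$, then (2) gives
$$b_S(u)=\mathbf 1\{A=S\}\quad\text{and}\quad\nabla b_S(u)=0\qquad\text{for all }S.\tag{5}$$
During the first $\Lambda$ epochs, $\|e\|\le C\delta n^2\Lambda\le1/(8n)$. If all epochs are long, then $e=0$ by induction. In either case, (5) holds throughout every long epoch.

**Step 2: $z$ grows slowly and shrinks quickly.** The definition of $\psi$ gives $|\partial_r\psi/h'(r)-(1+g)|\le3g^2$. Hence
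$$-2\le\alpha\le\tfrac32g,\qquad\alpha\le-1\ \text{ if }W_i\le0,\qquad\alpha\ge\tfrac12g\ \text{ if }W_i=1.\tag{6}$$
For later use, (6) remains true if $\alpha$ is lowered by at most $g/4$.

The radial part of $\tilde z$ is at least $r/2$. Its tangential part is at most $C\eta h'(r)$, by (1) and $|\psi|\le2rh'(r)$. Therefore $\|\tilde z\|\le r+\eta(\alpha+C\eta)h'(r)$. For $\eta_0$ small enough,
$$\|\tilde z\|\le r+2g\eta h'(r)\ \text{ always},\qquad\|\tilde z\|\le r-\tfrac12\eta h'(r)\ \text{ if }W_i\le0.\tag{7}$$
Also, the directions of $z$ and $\tilde z$ differ by less than $1/8$, and they coincide if $z$ lies in no cone.

Including the seed, $r$ increases by at most $3g\eta$ per step. So the sum of all decreases of $r$ during the $k$ epochs is at most
$$B:=3g\tau+\|z_0\| .$$
A step with $W_i<0$ and $r\ge1$ decreases $r$ by at least $\eta/3$. Such steps therefore have total duration at most $3B$.

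**Step 3: the first three quarters of a long epoch erase $z$.** Consider a long epoch of duration $\ell=n\eta$. Let $r'$ be the radius at its start and $r''$ the radius after $s$ steps.

By (5), these $s$ steps have no seed. Without a seed, $z$ cannot jump between cones, and its direction is frozen once it is outside all cones. So $z$ visits at most one cone during these steps. Consequently at most $n-s\le n/4$ of them have $W_i>0$, and at least $n/2$ have $W_i\le0$.

Let $V(r)=\log r$ for $r\le1$ and $V(r)=r-1$ for $r\ge1$. This function is increasing and concave, with $V'=1/h'$. If $r'>0$, then (7) gives
$$V(r'')\le V(r')+g\ell/2-\ell/4\le r'-1-\ell/5 .$$
If $r'=0$, then $r''=0$. In both cases,
$$r''\le\max\{1,\ r'-\ell/5\},\qquad\text{and}\qquad r''\le e^{-\ell/10}\ \text{ if }r'\le\ell/10 .\tag{8}$$

Call the long epoch *good* if $r'\le\ell/10$. In any other long epoch, (8) shows that $r$ drops by at least $\ell/20$. So the good epochs have total duration at least $\tau-\tau_{\rm sh}-20B$.

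**Step 4: a good epoch pushes $y$ uphill.** Let $S$ be the set of the first $s$ indices of a good epoch. All later indices $i$ have $w_i(S)=1$. By (5), step $s+1$ adds the seed $\eta\delta\cos\langle a_S,z\rangle\,a_S$.

Here $\eta\delta\ge\Lambda^{-6}$, while $\|z\|$ and $\|\tilde z\|$ are at most $2e^{-\ell/10}\le2\Lambda^{-10}$. After this step, therefore, $r\ge\Lambda^{-7}$ and $\|\hat z-a_S\|\le1/64$.

At least $n/5$ steps remain. By induction, each of them has $W_i=1$, $\nabla W_i=0$ and no seed. The direction of $z$ stays fixed, and
$$\tfrac12g\eta h'(r)\le r^+-r\le\tfrac32g\eta h'(r).$$
So $r$ reaches $2$ within duration $C\log\Lambda$, which is at most $\ell/30$ for $C_0$ large. The epoch thus ends with a stretch of duration at least $\ell/6$ on which $r\ge2$. Over this stretch, $r$ grows by at least $g\ell/12$.

On the stretch, the phase $\vartheta=y-gr/2$ satisfies
$$\vartheta^+-\vartheta\ge\eta g^2\left(p'(\vartheta)-g-\tfrac34\right).$$
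The right side is always at least $-g/2$. It is nonnegative when $\vartheta\in[j,j+g/2]$ for an integer $j$. So $\vartheta$ never crosses an integer downward, and it loses at most $1$ over the stretch. Hence $y$ gains at least
$$\frac g2\cdot\frac{g\ell}{12}-1\ge\frac{g^2\ell}{30}.$$

**Step 5: accounting.** Consider a step outside these stretches. Since $p'\ge-g$, it decreases $y$ by at most $2g^3\eta$, unless $W_i<0$ and $r\ge1$. In that case it loses at most an additional $g^2\eta$. By Steps 2–4,
$$y_{nk}-y_0\ge\frac{g^2}{30}(\tau-\tau_{\rm sh}-20B)-2g^3\tau-3g^2B\ge g^2\left(\frac1{30}-13g\right)\tau-\tau_{\rm sh}-\|z_0\| .$$
Since $g=10^{-3}$, this gives (4). ∎

## 4. Lower bounds for nonconvex components

**Scaling.** For $G,M>0$, replace each $f_i$ by $x\mapsto\frac{G^2}Mf_i(Mx/G)$. This multiplies gradients by $G$, smoothness constants by $M$, values by $G^2/M$ and distances by $G/M$. Step size $\eta$ on the scaled instance corresponds to step size $M\eta$ on the original.

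Fix an absolute constant $c_1\le\eta_0/2$ so small that, whenever $M\le c_1L$ and $G\le c_1\sigma$, the scaled components (3) are $L/2$-smooth and satisfy $\|\nabla f_i-\nabla F\|\le\sigma/2$. Proposition 6 then covers every $\eta\le2/L$. Below, $y$ always denotes the unscaled coordinate, and $u_0=z_0=0$.

### Proof of Theorem 1(b)

Take $\Lambda=n$, $M=c_1L$, $G=c_1\sigma$ and $y_0=0$. For $\eta\ge C\log n/(nL)$, all epochs are long. By (4), $y_{nk}\ge g^2M\eta nk/50\ge1$. So the gradient norm is at least $g^3G$, and the objective is at least $\frac{G^2}{M}g^3y_{nk}/2\ge c\sigma^2\eta nk$. ∎

### Proof of Theorem 3

Take $\Lambda=nK$ and $y_0=Y:=2KC_0\log\Lambda$. Then $\tau_{\rm sh}\le Y/2$. By (4), every epoch-end iterate has $y\ge Y/2\ge1$, and hence so does $\hat x$. Therefore
$$\|\nabla F(\hat x)\|\ge g^3G,\qquad F(\hat x)-\min F\ge\frac{g^3G^2Y}{4M}.$$
The initial gap is at most $G^2Y/M$, and the initial distance is $GY/M$.

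For the first claim, take $M=c_1L$ and $G^2=\min\{c_1^2\sigma^2,M\Delta/Y\}$. For the second, take $G=c_1\min\{\sigma,LD/Y\}$ and $M=GY/D$. ∎

### Proof of Theorem 2(b)

We need a noise floor that holds for every order and at every time after a short burn-in. As in [18], it comes from an asymmetric function. On $\mathbb R^n\times\mathbb R$, let $\mathcal C=\{(v,w):w\ge\|v\|\}$ and
$$Q(v,w)=\tfrac12\|v\|^2+\tfrac12w^2+\tfrac12\operatorname{dist}((v,w),\mathcal C)^2,\qquad Q_i=Q-\langle Pe_i,v\rangle .$$
The average $Q$ is $1$-strongly convex and $2$-smooth, with minimizer $0$.

**Lemma 7.** Run the iteration on the $Q_i$ from $0$, with $\eta\le1/4$ and any sequence of indices. Then $\|\nabla Q(v_t,w_t)\|^2\ge c\min\{\eta,\eta^2n\}$ for all $t\ge4/\eta$.

*Proof.* For $w\ge0$, the last term of $Q$ equals $(\|v\|-w)_+^2/4$. By induction, $w_t\ge0$, and
$$\|\nabla_vQ(v_t,w_t)\|\le2\|v_t\|,\qquad w_{t+1}\ge(1-\tfrac32\eta)w_t+\tfrac12\eta\|v_t\| .\tag{9}$$

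Let $b=\lfloor\min\{n/2,1/\eta\}\rfloor$. A sum of any $b$ vectors $Pe_i$ has squared norm at least $b-b^2/n\ge b/2$. The recursion for $v$ therefore gives
$$\eta\sqrt{b/2}\le\|v_j\|+\|v_{j+b}\|+2\eta\sum_{l=j}^{j+b-1}\|v_l\| .$$
Sum this over $b$ consecutive values of $j$ and use $\eta b\le1$. It follows that the average of $\|v_l\|$ over any $2b$ consecutive times is at least $\eta\sqrt{b/2}/6$.

Now unroll (9) over the last $2b\lceil1/(\eta b)\rceil$ steps. This number lies between $2/\eta$ and $4/\eta$, so $w_t\ge c\eta\sqrt b$. Strong convexity gives $\|\nabla Q\|\ge w_t$. ∎

The hard instance is the sum of three blocks in separate variables.

- **Block I** is (3) with $\Lambda=n$, scaled by $M=c_1L$ and $G=2\varepsilon/g^3$. Here $G\le c_1\sigma$ because $m\ge C$. It starts at $y_0=Y:=M\Delta/(2G^2)$, a constant multiple of $N$. Its gradient has norm at least $2\varepsilon$ while $y\ge1$.
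- **Block II** consists of the $Q_i$, with gradients scaled by $\sigma/2$ and smoothness by $L/8$. It starts at $0$.
- **Block III** is one coordinate in which every component equals $Lx^2/2$. It starts at $2\varepsilon/L$.

The sum satisfies (A), and its average is convex. Put $\bar m=\min\{m,\sqrt{nm}\}$. Let $C_2$ be a large constant, fixed before the constant in the hypothesis on $N$.

*Case 1: $\eta>2/L$.* The gradient of Block III has norm at least $2\varepsilon$ forever.

*Case 2: $C_2/\bar m\le\eta L\le2$.* Then $\sigma^2\min\{\eta L,\eta^2L^2n\}\ge C_2\varepsilon^2$. By Lemma 7, the gradient of Block II has norm greater than $\varepsilon$ for all $t\ge32/(\eta L)$. Before that time, $y_t\ge Y-32\ge1$. So no iterate has $\|\nabla F\|\le\varepsilon$.

*Case 3: $\eta L\le2$ and $\eta L<C_2/\bar m$.* Suppose $\|\nabla F(x_t)\|\le\varepsilon$, so that $y_t<1$. Each step changes $y$ by at most $M\eta$, which gives $t\ge cN\bar m$.

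Each epoch has duration
$$nM\eta\le C_2n/\bar m\le C_2(1+n/m)\le Y/4 .$$
For $k=\lfloor t/n\rfloor$, we have $y_{nk}\ge Y-kC_0\log n$. This follows from (4) if the epochs are long, and it is immediate if they are short. Thus
$$1>y_t\ge\tfrac34Y-kC_0\log n,$$
and so $t\ge nk\ge cnN/\log n$. Together, the two bounds give $t>cT^*$. ∎

### Proof of Theorem 4

Take $\Lambda=n$, $M=c_1L$, $G=c_1\sigma$, and put $\bar\mu=\mu/M=1/(c_1\kappa)$. Keep the $\varphi_i$, but replace the unscaled objective in (3) by
$$F=h(r)+\tfrac{\bar\mu}2\left(y^2+\|u\|^2+\|z\|^2\right).$$
Start at $y_0=g^3/(2\bar\mu)$. The scaled instance satisfies the hypotheses, and it suffices to show that $y_t\ge y_0/2$.

Let $\eta\le\eta_0$ now denote the unscaled step size. The update preserves $\bar\mu|y|\le g^2$, so each step still changes $y$ by at most $\eta$. If the epochs are short, the claim follows for $t\le cn\kappa/\log n$. So assume that they are long.

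Steps 2–5 of Proposition 6 used only (5), (6) and $|\partial_yF|\le g^3$. We check these three facts for the first $\lfloor\kappa\rfloor$ epochs.

*Property (5).* Put $\rho=1-\eta\bar\mu$, and consider the linear recursion $\bar u^+=\rho\bar u+\eta Pe_i$ started at $0$. Then
$$\bar u_{nk}=\eta\sum_{j\le k}\rho^{n(k-j)}Pv_j,$$
where the $v_j$ are independent uniform permutations of the vector $(1,\rho,\dots,\rho^{n-1})$.

Each coordinate of $Pv_j$ has mean zero and absolute value at most $n\eta\bar\mu$. So in each coordinate of $\bar u_{nk}$, the squared bounds on the summands add up to at most $\eta^2(n\eta\bar\mu)^2/(1-\rho^{2n})\le n\bar\mu$. By Hoeffding's inequality and a union bound, $\|\bar u_{nk}\|\le1/(16n)$ for all $k\le\kappa$, except with probability at most $2n\kappa e^{-c\kappa/n^4}\le1/\kappa$.

On this event, at all times,
$$\|\bar u-\eta P\mathbf 1_A\|\le\frac1{16n}+\bar\mu n^{3/2}\le\frac1{8n}.$$
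By induction, $u=\bar u$ and (5) holds.

*Property (6).* The new term lowers $\alpha$ by $\bar\mu\max\{r,1\}$, which is at most $g/4$ while $r\le2n$. Suppose an epoch of duration $\ell\le n$ starts with $r\le\ell$. Then $r\le2\ell$ throughout it. By (8), it ends with $r\le4\ell/5+3g\ell\le\ell$. So (6) always holds, and $r\le n$ at every epoch boundary.

*The slope, and conclusion.* Suppose $k$ is the first epoch with $y_{nk}<y_0-n$. Let $j<k$ be the last index with $y_{nj}\ge y_0$. During epochs $j+1,\dots,k$ we have $|y-y_0|\le3n\le y_0$, and so $|\partial_yF|\le g^3$. Applying Steps 2–5 to these epochs gives
$$y_{nk}\ge y_{nj}-\|z_{nj}\|\ge y_0-n,$$
a contradiction. Hence $y_t\ge y_0-2n\ge y_0/2$ throughout. ∎

## 5. The matching upper bound

We use the swap coupling of [15]. Without convexity, the effect of a swap can be amplified by $e^{\eta Ln}\le n^{1/8}$, and a first-order bound on the bias would lose this factor. We avoid the loss by a second-moment argument in the spirit of Feldman and Vondrák [6].

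Write $\xi_i=\nabla f_i-\nabla F$ and $\|Y\|_2=(\mathbb E\|Y\|^2)^{1/2}$. Both $\xi_i$ and $\xi_i-\xi_j$ are $2L$-Lipschitz.

**Lemma 8.** Let $\eta\le\log n/(8nL)$. Run one epoch from a fixed point with a uniform permutation $\pi$. For $0\le t<n$ and any set $J\subseteq\{t+1,\dots,n\}$ of size $b$, the sum $X=\sum_{q\in J}\xi_{\pi(q)}(x_t)$ satisfies $\|X\|_2\le C\sigma\sqrt b$.

*Proof.* By splitting $J$ into at most three parts, we may assume $b\le n/2$. Write $J=\{q_1,\dots,q_b\}$. Independently of $\pi$, draw distinct positions $p_1,\dots,p_b$ uniformly from $[n]\setminus J$. Let $\pi^j$ be $\pi$ with positions $p_j$ and $q_j$ swapped. Put $x=x_t(\pi)$ and $x^j=x_t(\pi^j)$.

*Stability.* If $p_j>t$, then $x^j=x$. If $p_j=p\le t$, the two runs use different components only at step $p$, so
$$\|x-x^j\|\le\eta n^{1/8}\big\|(\xi_{\pi(p)}-\xi_{\pi(q_j)})(x_{p-1})\big\| .$$
Given the first $p-1$ indices, each of $\pi(p)$ and $\pi(q_j)$ is uniform over $n-p+1$ values. So the last norm has second moment at most $4n\sigma^2/(n-p+1)$. Since $\Pr(p_j=p)\le2/n$,
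$$L^2\|x-x^j\|_2^2\le8\eta^2L^2n^{1/4}(1+\log n)\,\sigma^2\le\sigma^2/n .\tag{10}$$

*Symmetrization.* Let $d_j=(\xi_{\pi(q_j)}-\xi_{\pi(p_j)})(x)$. Since $\sum_i\xi_i=0$, we have $\mathbb E[\sum_jd_j\mid\pi]=\frac n{n-b}X$. Therefore $\|X\|_2\le\|\sum_jd_j\|_2$.

Independence of $p_j$ and $\pi$ gives $\|\xi_{\pi(p_j)}(x)\|_2^2\le2\sigma^2$. Moreover, $\xi_{\pi(q_j)}(x)$ has the same law as $\xi_{\pi(p_j)}(x^j)$. With (10), this gives $\|d_j\|_2\le C\sigma$.

*Near-orthogonality.* For a function $Y$ of $\pi$ and the positions, define $A_jY=\frac12(Y(\pi)-Y(\pi^j))$, with the positions held fixed. The swaps are disjoint and preserve the law of $\pi$. So the $A_j$ are commuting orthogonal projections in $L^2$.

Swap $j$ reverses the two indices in $d_j$, and any other swap leaves them unchanged. Hence (10) yields
$$\|d_j-A_jd_j\|_2\le\sigma/\sqrt n,\qquad\|A_ld_j\|_2\le\sigma/\sqrt n\quad(l\ne j).$$
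For $l\ne j$, it follows that
$$\mathbb E\langle A_jd_j,A_ld_l\rangle=\mathbb E\langle A_jA_ld_j,\,A_lA_jd_l\rangle\le\sigma^2/n .$$
Therefore
$$\Big\|\sum_jd_j\Big\|_2\le\sqrt{Cb\sigma^2+b^2\sigma^2/n}+b\sigma/\sqrt n\le C\sigma\sqrt b .\qquad∎$$

### Proof of Theorem 1(a)

Put $\omega^2=\sigma^2\min\{\eta L,\eta^2L^2n\}$. If $\eta Ln\le1/16$, treat each epoch as one block. Otherwise, split each epoch into blocks whose lengths $b$ satisfy $1/64\le\eta Lb\le1/16$. This is possible for $n\ge n_0$.

Consider a block of length $b$ that starts at $x_t$. Let
$$\Gamma=\|\nabla F(x_t)\|_2,\qquad R=\max_{j\le b}\|x_{t+j}-x_t\|_2,\qquad X_j=\sum_{l=1}^j\xi_{i_{t+l}}(x_t).$$
By smoothness,
$$x_{t+j}-x_t=-\eta\big(j\nabla F(x_t)+X_j+E_j\big),\qquad\|E_j\|_2\le jLR .$$
Lemma 8, applied conditionally on the start of the epoch, gives $R\le\eta(b\Gamma+C\sigma\sqrt b+bLR)$. Since $\eta Lb\le1/16$ and $\eta L\sigma\sqrt b\le\omega$,
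$$LR\le\Gamma/15+C\omega .\tag{11}$$

Also $\|X_b\|_2/b\le C\omega$. Indeed, in the one-block case $X_b=0$, and otherwise $\sigma^2/b\le C\omega^2$. So
$$x_{t+b}=x_t-\eta b\,(\nabla F(x_t)+\zeta),\qquad\|\zeta\|_2\le\Gamma/15+C\omega .$$
Smoothness and $\eta bL\le1$ now give
$$\mathbb EF(x_{t+b})-\mathbb EF(x_t)\le-\frac{\eta b}2\Gamma^2+\frac{\eta b}2\|\zeta\|_2^2\le-\frac{\eta b}4\Gamma^2+C\eta b\,\omega^2 .$$
By (11), every iterate in the block has $\mathbb E\|\nabla F\|^2\le C(\Gamma^2+\omega^2)$. Summing over the blocks proves the claim. ∎

### Proof of Theorem 2(a)

Take $\eta L=c/(n/\log n+\bar m)$ with $c$ small. Theorem 1(a) applies, and its noise term is at most $\varepsilon^2/2$. Its first term is at most $\varepsilon^2/2$ once $T\ge CT^*$. Rounding up to whole epochs adds at most $n\le N\bar m\le T^*$ steps. ∎

## 6. Single shuffling: proof of Theorem 5

Each component gets a private variable, tied by a spring to a shared one. Under a fixed order, the private variable learns the displacement of the shared variable at the moment of its turn. These displacements differ between components, and $F$ pays for their spread.

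Scale so that $\sigma=1$ and $L=8$. Then $\eta\le1/4$ and $\mu=8/\kappa$. Put $T=nK$, $\nu=\min\{K,n/36\}$ and $a=\sqrt{\nu/K}\le1$. For $x=(y,u,z_1,\dots,z_n)\in\mathbb R\times(\mathbb R^n)^{n+1}$, let
$$f_i(x)=\tfrac\mu2\|x\|^2+\tfrac12\|u-az_i\|^2-\langle Pe_i,u\rangle .$$
The minimizer of $F$ is $0$, and $\min F=0$. Start at $y=1/\mu$, with all other variables zero. By symmetry, we may assume that the order is $1,\dots,n$. The claim is equivalent to
$$F(\hat x)\ge c\,\nu/(\mu T)^2.$$

If $\eta\mu T\le1/2$, then $y_t\ge1/(2\mu)$ throughout. So $F(\hat x)\ge1/(8\mu)$, which suffices because $\kappa\le T$. Assume from now on that $\eta\mu T>1/2$. The hypothesis $\kappa\ge C\max\{n,K\}$ then gives $1/\eta\le\nu$ and $\mu\nu\le1/10$.

**A particle representation.** Put $q_i=z_i/a$, $\rho=1-\eta\mu$ and $\eta'=\eta/\rho\le1$. A step with index $i$ is
$$u^+=\rho\big(u-\eta'(u-a^2q_i)\big)+\eta Pe_i,\qquad q_i^+=\rho\big(q_i+\eta'(u-a^2q_i)\big),$$
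with $q_j^+=\rho q_j$ for $j\ne i$.

Consider a particle on $\{*,1,\dots,n\}$. At a step with index $i$, it moves from $*$ to $i$ with probability $\eta'$, moves from $i$ to $*$ with probability $\eta'a^2$, and otherwise stays. Let particle $s$ start at $*$ just after step $s$. By linearity,
$$q_i(t)=\eta\sum_{s=1}^t\rho^{t-s}\Pr(\text{particle $s$ is at $i$ at time $t$})\,Pe_{i_s}.\tag{12}$$

Let $Y$ count those of a particle's first $T$ steps that it begins at $*$. By cyclic symmetry, the law of $Y$ does not depend on $s$. Opportunities to return to $*$ are at least $n$ steps apart, so there are at most $K$ of them. Departures from $*$ exceed returns by at most one. Hence $\eta'\,\mathbb EY\le1+\eta'a^2K$, which gives $\mathbb EY\le2\nu$.

Each step begun at $*$ advances the particle one place around the cycle. So if particle $s$ is at $i$, then $i-s$ is congruent modulo $n$ to a number in $\{1,\dots,Y\}$.

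**A linear test.** Let $H=\lceil8\nu\rceil\le n/4$, so that $\Pr(Y>H)\le1/4$. Let $v_i=P\mathbf 1_{\{i-H,\dots,i-1\}}$, with indices modulo $n$. Then $\sum_iv_i=0$ and $\|v_i\|^2\le H$. Define the linear functional $Z(x)=\sum_i\langle v_i,q_i\rangle$.

The inner product $\langle v_i,Pe_j\rangle$ equals $1-H/n$ for $j\in\{i-H,\dots,i-1\}$, and $-H/n$ otherwise. So (12) gives
$$Z(x_t)\ge\eta\sum_{s=1}^t\rho^{t-s}\Big(\tfrac12-\Pr(\text{particle $s$ is at $*$ at time $t$})\Big)\ge\frac{1-\rho^t}{2\mu}-\eta\,\mathbb EY .$$
The last inequality uses cyclic symmetry: summing over birth times is the same as summing over the ages of one particle.

For $t\ge T/2$ we have $1-\rho^t\ge1-e^{-1/4}\ge1/5$. Hence $Z(x_t)\ge1/(20\mu)$, and by linearity the same holds for $\hat x$. Finally, by Cauchy–Schwarz, every $x$ satisfies
$$a^2Z(x)=\sum_i\langle v_i,az_i-u\rangle\le\sqrt{nH}\sqrt{2nF(x)} .$$
Therefore
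$$F(\hat x)\ge\frac{a^4Z(\hat x)^2}{2n^2H}\ge\frac{c\,\nu}{(\mu T)^2}.\qquad∎$$

## 7. Scope

These are worst-case results in high dimension, and the constants are not optimized. Step sizes are constant within each epoch, and Theorem 3 concerns epoch-end iterates and their averages. Theorem 2 does not cover $n\gg mN$, where SGD finishes in less than one pass. We do not claim that the condition $\kappa\ge n^6$ in Theorem 4 is necessary, or that the bound in Theorem 5 is tight.
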